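\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\NN{{\mathbb{N}}}
\def\CC{{\mathbb{C}}}
\def\cA{{\mathcal{A}}}
\def\cB{{\mathcal{B}}}
\def\cC{{\mathcal{C}}}
\def\cD{{\mathcal{D}}}
\def\cL{{\mathcal{L}}}
\def\cN{{\mathcal{N}}}
\def\cU{{\mathcal{U}}}
\def\fS{{\mathfrak{S}}}
\DeclareMathOperator{\Alg}{Alg}

\begin{document}

\title[Automatic continuity of derivations]{Automatic continuity of derivations
from nest algebras and operator algebras containing a masa}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that every derivation from a nest algebra into an arbitrary Banach
bimodule is continuous. We also show that a masa on a separable Hilbert space is
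atomic if, and only if, the same conclusion holds for all closed operator
algebras, or for all CSL algebras, which contain it. In particular, Ringrose's
automatic continuity theorem fails for the intersection of the algebras of two
commuting nests. As a further application, under the continuum hypothesis a nest
algebra admits a discontinuous homomorphism into a Banach algebra precisely when
the nest has infinitely many atoms of the same finite dimension.
\end{abstract}

\maketitle

\section{Introduction and preliminaries}

The study of automatic continuity for derivations of operator algebras begins
with a conjecture of I. Kaplansky, confirmed by S. Sakai \cite{Sak}, according to
which every derivation of a C$^*$-algebra into itself is bounded.\smallskip

We recall that a \emph{derivation} from a Banach algebra $\cA$ into a Banach
$\cA$-bimodule $X$ is a linear mapping $D:\cA\to X$ satisfying
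$$D(ab)=D(a)\cdot b+a\cdot D(b)\qquad (a,b\in\cA).$$
J. R. Ringrose proved in \cite{Rin72} that no restriction on the range is needed
in Sakai's theorem: every derivation from a C$^*$-algebra into a Banach bimodule
is continuous. This is false for general operator algebras, since H. G. Dales
constructed a discontinuous derivation from the disc algebra
\cite{Dal73}.\smallskip

The natural non-self-adjoint candidates for Ringrose's theorem are the algebras
which contain a maximal abelian self-adjoint algebra (masa), and above all the
nest algebras and the CSL algebras (see \S 2 for definitions). Several automatic
continuity results are known for them. E. Christensen showed that every
derivation from a CSL algebra on $H$ into $B(H)$ is continuous \cite{Chr}.
F. Gilfeather and R. L. Moore proved that isomorphisms between CSL algebras are
continuous \cite{GM}, and A. P. Donsig, T. D. Hudson and E. G. Katsoulis obtained
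a corresponding result for limit algebras \cite{DHK}. All these theorems
prescribe the range of the mapping. For arbitrary ranges, the case of a
continuous nest on a separable space can be read off from D. R. Larson's
similarity theorem \cite{Lar} and B. E. Johnson's argument for $B(H)$
\cite{Joh}. That argument breaks down when there are infinitely many atoms of the
same finite dimension, as happens for the upper triangular operators on
$\ell_2$.\smallskip

To the best of our knowledge, it has remained undecided whether Ringrose's
theorem holds for nest algebras, and whether it holds for CSL algebras. In this
paper we settle both questions. The first answer is affirmative and the second
is negative.\smallskip

Two ingredients of the proof are classical. The gliding hump along a sequence of
mutually orthogonal elements is due to W. G. Bade and P. C. Curtis \cite{BC}, and
its combination with a factorization of null sequences is the scheme followed in
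\cite{Rin72}. Applied to a masa $\cC$ inside $\cA$, these ideas produce an ideal
of finite codimension in $\cC$, which by itself says little about $\cA$. Our
contribution is to show that the remaining obstruction is measured by the state
extensions of the characters of $\cC$. The dividing line is therefore the one
studied by R. V. Kadison and I. M. Singer \cite{KS}, and the positive results
depend on the solution of their problem by A. W. Marcus, D. A. Spielman and
N. Srivastava \cite{MSS}.\smallskip

Section 2 collects the definitions and the published results that we use. In
Section 3 we study the annihilator of the separating space of an intertwining
mapping and obtain a general criterion for continuity. In Section 4 we prove
that all derivations from the closed algebras containing a given masa on a
separable space are continuous if, and only if, the masa is atomic (Theorem
\ref{t masa}). In Section 5 we prove that every derivation from a nest algebra,
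on an arbitrary Hilbert space, is continuous (Theorem \ref{t nest}). We also
determine which nest algebras can admit discontinuous homomorphisms (Theorem
\ref{t homs}), in analogy with the result of E. Albrecht and H. G. Dales for
AW$^*$-algebras \cite{AD}.

\section{Notation and preliminaries}

All spaces are complex. Derivations and homomorphisms are linear, but are not
assumed to be continuous.\smallskip

The \emph{separating space} of a linear mapping $\theta:Y\to X$ between Banach
spaces is
$$\fS(\theta)=\{x\in X:\ \hbox{there are } y_n\to 0 \hbox{ in } Y
\hbox{ with } \theta(y_n)\to x\}.$$
If $R$ is a bounded linear mapping from $X$ into a Banach space, then
\begin{equation}\label{eq separating}
R\,\theta \hbox{ is continuous}\iff R(\fS(\theta))=\{0\}
\end{equation}
(see \cite[Lemma 1.3]{Sin}).\smallskip

We shall use the following form of Cohen's factorization theorem (see
\cite[\S 2.9]{Dal}). Let $J$ be a C$^*$-algebra and let $Y$ be a Banach left
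$J$-module. For every null sequence $(y_n)$ in the closed linear span of $JY$,
there are $a\in J$ and a null sequence $(y_n')$ in $Y$ such that $y_n=ay_n'$ for
all $n$. The analogous statement holds for right modules.\smallskip

We identify closed subspaces of a Hilbert space $H$ with their orthogonal
projections. For a set $\cL$ of projections we write
$$\Alg\cL=\{x\in B(H): xe=exe \hbox{ for all } e\in\cL\}.$$
When the members of $\cL$ commute, $\Alg\cL$ is called a \emph{CSL algebra}. It
then contains the commutant $\cL'$, and hence a masa. A \emph{nest} is a strongly
closed chain $\cN$ of projections containing $0$ and $1$, and $\Alg\cN$ is its
\emph{nest algebra}. An \emph{atom} of $\cN$ is a projection $N_2-N_1$, where
$N_1<N_2$ are consecutive members of $\cN$. The atoms are exactly the minimal
projections of the abelian von Neumann algebra $\cN''$. A nest without atoms is
called \emph{continuous}. We refer to \cite{Dav} for these notions.\smallskip

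A masa is \emph{atomic} if it is unitarily equivalent to $\ell_\infty(\Gamma)$
acting on $\ell_2(\Gamma)$, for some set $\Gamma$. For $E\subseteq\Gamma$, the
projection onto $\ell_2(E)$ will be denoted by $P_E$.

\begin{thm}\label{t paving}\cite[\S 6]{MSS}
For every $\varepsilon>0$ there is $m\in\NN$ with the following property. If $x$
is a self-adjoint $n\times n$ matrix with zero diagonal, there is a partition
$E_1,\ldots,E_m$ of $\{1,\ldots,n\}$ such that
$\|P_{E_j}xP_{E_j}\|\leq\varepsilon\|x\|$ for all $j$.$\hfill\Box$
\end{thm}

We record the well-known consequence of this theorem for an arbitrary index set.

\begin{cor}\label{c KS}
Every character of $\ell_\infty(\Gamma)$ has a unique extension to a state of
$B(\ell_2(\Gamma))$.
\end{cor}

\begin{proof}
Let $\rho$ be a state extending a character $\omega$. It suffices to show that
$\rho(x)=0$ for every self-adjoint $x$ with zero diagonal. Fix $\varepsilon>0$
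and apply Theorem \ref{t paving} to the finite compressions of $x$. By the
compactness of $\{1,\ldots,m\}^\Gamma$, there is a partition $E_1,\ldots,E_m$ of
$\Gamma$ with $\|P_{E_j}xP_{E_j}\|\leq\varepsilon\|x\|$ for all $j$. For some $j$
we have $\omega(P_{E_j})=1$, and therefore
$|\rho(x)|=|\rho(P_{E_j}xP_{E_j})|\leq\varepsilon\|x\|$.
\end{proof}

We also need the following case of K. R. Davidson's similarity theorem, which
refines the result in \cite{Lar}.

\begin{thm}\label{t similarity}\cite[Theorem 13.20]{Dav}
Let $\cN_1$ and $\cN_2$ be continuous nests on separable Hilbert spaces $H_1$ and
$H_2$, let $\alpha:\cN_1\to\cN_2$ be an order isomorphism and let
$0<\varepsilon<1$. Then there is an invertible operator $S:H_1\to H_2$, at
distance less than $\varepsilon$ from a unitary, such that
$S(NH_1)=\alpha(N)H_2$ for every $N\in\cN_1$.$\hfill\Box$
\end{thm}

\section{Intertwining mappings}

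Throughout this section $\cB$ is a unital C$^*$-algebra, $\cD$ is a
C$^*$-subalgebra containing the unit, and $Y$ is a closed subspace of $\cB$ with
$\cD Y\cD\subseteq Y$. Further, $X$ is a Banach space which is a $\cD$-bimodule in
such a way that $x\mapsto a\cdot x$ and $x\mapsto x\cdot a$ are bounded for each
$a\in\cD$. We do not require continuity in $a$. A C$^*$-subalgebra $\cC$ of $\cD$
is said to \emph{act boundedly} if $X$ is a Banach $\cC$-bimodule.\smallskip

A linear mapping $\theta:Y\to X$ is \emph{intertwining} if, for each $a\in\cD$,
the mappings
$$y\mapsto\theta(ay)-a\cdot\theta(y)\quad\hbox{and}\quad
y\mapsto\theta(ya)-\theta(y)\cdot a$$
are continuous on $Y$.

\begin{rem}\label{r examples}
Let $\cA$ be a closed subalgebra of $\cB$ containing $\cD$, and take $Y=\cA$.
A derivation $D$ from $\cA$ into a Banach $\cA$-bimodule is intertwining, because
the two mappings above are $y\mapsto D(a)\cdot y$ and $y\mapsto y\cdot D(a)$. In
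this case the whole of $\cD$ acts boundedly. A homomorphism $\theta$ from $\cA$
into a Banach algebra is intertwining for the actions $a\cdot x=\theta(a)x$ and
$x\cdot a=x\theta(a)$. In this case $\cC$ acts boundedly whenever $\theta|_\cC$ is
continuous.
\end{rem}

We fix an intertwining mapping $\theta:Y\to X$ and consider the annihilator of
its separating space,
$$I(\theta)=\{a\in\cD:\ a\cdot\fS(\theta)=\fS(\theta)\cdot a=\{0\}\}.$$

\begin{lem}\label{l annihilator}
The following assertions hold.
\begin{enumerate}[{\rm $a)$}]
\item An element $a$ of $\cD$ lies in $I(\theta)$ if, and only if, both
$y\mapsto\theta(ay)$ and $y\mapsto\theta(ya)$ are continuous on $Y$.
\item $I(\theta)$ is a two-sided ideal of $\cD$, not necessarily closed.
\item If $\cC$ acts boundedly, then $I(\theta)\cap\cC$ is closed.
\end{enumerate}
\end{lem}

\begin{proof}
The mappings in $a)$ differ from $y\mapsto a\cdot\theta(y)$ and
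$y\mapsto\theta(y)\cdot a$ by continuous ones, so $a)$ follows from
\eqref{eq separating}.

Let $a\in I(\theta)$ and $b\in\cD$. By $a)$, the expressions $\theta(aby)$ and
$\theta(yba)$ are continuous in $y$. So are $\theta(bay)$ and $\theta(yab)$, which
differ from $b\cdot\theta(ay)$ and $\theta(ya)\cdot b$ by continuous functions of
$y$. This proves $b)$.

Finally, if $\cC$ acts boundedly, then $a\mapsto a\cdot s$ and $a\mapsto s\cdot a$
are continuous on $\cC$ for each $s\in\fS(\theta)$, which gives $c)$.
\end{proof}

The next lemma is a version of the main boundedness theorem of \cite{BC}.

\begin{lem}\label{l hump}
Let $(a_n)$ be a sequence in $\cD$ such that $a_na_m=0$ whenever $n\neq m$. Then
$a_n^2\in I(\theta)$ for all but finitely many $n$.
\end{lem}

\begin{proof}
Suppose not. By symmetry, and after passing to a subsequence and rescaling, we
may assume that $\|a_n\|\leq 1$ and that $y\mapsto\theta(a_n^2y)$ is unbounded for
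every $n$. Let $C_n$ be the norm of $y\mapsto\theta(a_ny)-a_n\cdot\theta(y)$, and
let $M_n$ be the norm of $x\mapsto a_n\cdot x$. Choose $y_n\in Y$ with
$$\|y_n\|\leq 2^{-n}\quad\hbox{and}\quad \|\theta(a_n^2y_n)\|>C_n+nM_n.$$
The element $y=\sum_n a_ny_n$ of $Y$ satisfies $\|y\|\leq1$ and $a_ny=a_n^2y_n$.
Hence
$$C_n+nM_n<\|\theta(a_ny)\|\leq C_n+M_n\|\theta(y)\|,$$
which is impossible for $n\geq\|\theta(y)\|$.
\end{proof}

\begin{cor}\label{c properly infinite}
If $\cD$ is a von Neumann algebra, then every properly infinite projection $r$ of
$\cD$ belongs to $I(\theta)$.
\end{cor}

\begin{proof}
There are partial isometries $v_n\in\cD$ such that $v_nv_n^*=r$ and the
projections $r_n=v_n^*v_n$ are mutually orthogonal. By Lemma \ref{l hump}, some
$r_n$ lies in $I(\theta)$, and then so does $r=v_nr_nv_n^*$.
\end{proof}

We shall now pass from finite codimension in a commutative subalgebra to finite
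codimension in $\cB$.

\begin{proposition}\label{p corner}
Let $\cC$ be a commutative C$^*$-subalgebra of $\cB$ containing the unit. Let $F$
be a set of $k<\infty$ characters of $\cC$, each of which has a unique extension
to a state of $\cB$, and put $J=\bigcap_{\omega\in F}\ker\omega$. Then the closed
linear span $Z$ of $J\cB\cup\cB J$ has codimension at most $k^2$ in $\cB$.
\end{proposition}

\begin{proof}
We identify $\cC^{**}$ with the weak$^*$ closure of $\cC$ in $\cB^{**}$. For
$\omega\in F$, let $p_\omega\in\cC^{**}$ be the support projection of $\omega$, so
that $ap_\omega=\omega(a)p_\omega$ for all $a\in\cC$. These projections are
mutually orthogonal. If $p$ denotes their sum, then the weak$^*$ closure of $J$ is
$(1-p)\cC^{**}$.\smallskip

A normal state $\rho$ of $\cB^{**}$ with $\rho(p_\omega)=1$ satisfies
$\rho(a)=\rho(ap_\omega)=\omega(a)$ for $a\in\cC$, and it is determined by its
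restriction to $\cB$. By hypothesis, the von Neumann algebra
$p_\omega\cB^{**}p_\omega$ therefore has only one normal state. Thus $p_\omega$ is
a minimal projection of $\cB^{**}$. It follows that each space
$p_\omega\cB^{**}p_{\omega'}$ has dimension at most one, and hence
$\dim p\cB^{**}p\leq k^2$.\smallskip

Let $f\in\cB^*$ vanish on $Z$, and regard $f$ as a normal functional on
$\cB^{**}$. Since the product is separately weak$^*$ continuous, $f$ vanishes on
$(1-p)\cB^{**}$ and on $\cB^{**}(1-p)$. Consequently $f(x)=f(pxp)$ for all
$x\in\cB$. The annihilator of $Z$ in $\cB^*$ thus has dimension at most $k^2$.
\end{proof}

The following criterion is the main tool of the paper.

\begin{thm}\label{t criterion}
Let $\cC$ be a commutative C$^*$-subalgebra of $\cD$ which contains the unit and
acts boundedly. Then the set $F$ of all characters of $\cC$ vanishing on
$I(\theta)\cap\cC$ is finite. If every member of $F$ has a unique extension to a
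state of $\cB$, then $\theta$ is continuous.
\end{thm}

\begin{proof}
By Lemma \ref{l annihilator}, $J=I(\theta)\cap\cC$ is a closed ideal of $\cC$, and
hence $J=\bigcap_{\omega\in F}\ker\omega$. Suppose that $F$ is infinite. Then there
are points $\omega_n\in F$ with pairwise disjoint open neighbourhoods in the
spectrum of $\cC$. We can therefore find $a_n\in\cC$ with $\omega_n(a_n)=1$ and
$a_na_m=0$ for $n\neq m$. No $a_n^2$ belongs to $J$, contrary to Lemma
\ref{l hump}. Thus $F$ is finite.\smallskip

Let $Y_\ell$ and $Y_r$ be the closed linear spans of $JY$ and $YJ$. A null
sequence $(y_n)$ in $Y_\ell$ factors as $y_n=ay_n'$, with $a\in J$ and $y_n'\to0$
in $Y$. Lemma \ref{l annihilator}$a)$ then gives $\theta(y_n)\to0$. The same
reasoning applies to $Y_r$. Hence there is $K>0$ such that
\begin{equation}\label{eq one sided}
\|\theta(y)\|\leq K\|y\|\qquad(y\in Y_\ell\cup Y_r).
\end{equation}

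Assume now that the members of $F$ have unique state extensions. Let $Z$ be as in
Proposition \ref{p corner} and put $Y_0=Y\cap Z$. This is a closed
$\cC$-subbimodule of finite codimension in $Y$, so it is enough to prove that
$\theta$ is bounded on $Y_0$.\smallskip

Let $(u_\lambda)$ be an approximate unit of positive contractions for $J$. We have
$\|(1-u_\lambda)z(1-u_\lambda)\|\to0$ for every $z$ in $J\cB\cup\cB J$, and hence
for every $z\in Z$. Given $y=y_0\in Y_0$, we can therefore choose inductively
positive contractions $e_n\in J$ such that the elements
$$y_{n+1}=(1-e_n)y_n(1-e_n)\in Y_0$$
satisfy $\|y_{n+1}\|\leq\frac12\|y_n\|$. Since
$y_n=e_ny_n+(1-e_n)y_ne_n+y_{n+1}$, we obtain $y=y'+y''$, where
$$y'=\sum_{n\geq0}e_ny_n\in Y_\ell\quad\hbox{and}\quad
y''=\sum_{n\geq0}(1-e_n)y_ne_n\in Y_r.$$
Both $y'$ and $y''$ have norm at most $2\|y\|$. By \eqref{eq one sided},
$\|\theta(y)\|\leq4K\|y\|$.
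\end{proof}

\section{Derivations from algebras containing a masa}

Theorem \ref{t criterion}, applied with $\cD=\cC$, and Remark \ref{r examples}
give the following result at once.

\begin{thm}\label{t extension}
Let $\cB$ be a unital C$^*$-algebra, and let $\cC$ be a commutative
C$^*$-subalgebra, containing the unit, all of whose characters have unique state
extensions to $\cB$. Let $\cA$ be a closed subalgebra of $\cB$ containing $\cC$.
Then every derivation from $\cA$ into a Banach $\cA$-bimodule is continuous.
Moreover, a homomorphism from $\cA$ into a Banach algebra is continuous whenever
its restriction to $\cC$ is continuous.$\hfill\Box$
\end{thm}

The hypothesis holds for the diagonals of A. Kumjian \cite{Kum}, and in
particular for the canonical masa of a UHF algebra. Together with Corollary
\ref{c KS}, the theorem also yields:

\begin{cor}\label{c atomic}
Let $\cA$ be a closed subalgebra of $B(H)$ containing an atomic masa, where $H$ is
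an arbitrary Hilbert space. Then every derivation from $\cA$ into a Banach
$\cA$-bimodule is continuous.$\hfill\Box$
\end{cor}

The next lemma produces discontinuous derivations.

\begin{lem}\label{l construction}
Let $\cC$ be a masa on $H$, and let $p,q\in\cC$ be orthogonal projections. Then
$\cA=\cC+pB(H)q$ is a CSL algebra. Suppose further that there are characters
$\varphi,\psi$ of $\cC$ with $\varphi(p)=\psi(q)=1$, a sequence $(x_k)$ in
$pB(H)q$ and a constant $c>0$ such that
\begin{equation}\label{eq independent}
\Big\|e\Big(\sum_k c_kx_k\Big)f\Big\|\geq c\max_k|c_k|
\end{equation}
for every finitely supported scalar sequence $(c_k)$ and all projections
$e,f\in\cC$ with $\varphi(e)=\psi(f)=1$. Then there is a discontinuous derivation
from $\cA$ into a one-dimensional Banach $\cA$-bimodule.
\end{lem}

\begin{proof}
Let $\cL$ be the set of all projections $e\in\cC$ such that $e\leq1-q$ or
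$e\geq p$. Clearly $\cA\subseteq\Alg\cL$. Conversely, take $x\in\Alg\cL$ and put
$x'=x-pxq\in\Alg\cL$. If $e\in\cC$ is a projection with $e\leq 1-q$, then
$x'e=ex'e$. If $e\leq q$, then $p+e\in\cL$ and $px'e=0$, so that
$x'e=(p+e)x'e=ex'e$. Hence $x'$ leaves every projection of $\cC$ invariant, and
therefore $x'\in\cC'=\cC$. This shows that $\cA=\Alg\cL$.\smallskip

The algebra $\cA$ is the direct sum of $\cC$ and the ideal $pB(H)q$, whose square
is zero. We extend $\varphi$ and $\psi$ to characters of $\cA$ vanishing on this
ideal. Then $\CC$ is a Banach $\cA$-bimodule for the actions
$a\cdot t=\varphi(a)t$ and $t\cdot a=\psi(a)t$.\smallskip

For $x\in pB(H)q$ define
$$\nu(x)=\inf\{\|exf\|:\ e,f\in\cC\hbox{ projections},\
\varphi(e)=\psi(f)=1\}.$$
These pairs $(e,f)$ are directed downwards, so $\nu$ is a seminorm. Given
$a\in\cC$ and $\varepsilon>0$, let $e$ be the spectral projection of
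$|a-\varphi(a)1|$ corresponding to $[0,\varepsilon]$. Then $\varphi(e)=1$, because
$\varepsilon(1-e)\leq|a-\varphi(a)1|$. Also
$\|e(a-\varphi(a)1)\|\leq\varepsilon$. Arguing likewise with $\psi$, we get
\begin{equation}\label{eq module}
\nu(ax-\varphi(a)x)=0=\nu(xa-\psi(a)x)\qquad(a\in\cC,\ x\in pB(H)q).
\end{equation}

By \eqref{eq independent}, the elements $x_k$ are linearly independent modulo
$\ker\nu$. Hence there is a linear functional $\lambda$ on $pB(H)q$ which vanishes
on $\ker\nu$ and satisfies $\lambda(x_k)=k\|x_k\|$ for all $k$. Define
$D(a+x)=\lambda(x)$ for $a\in\cC$ and $x\in pB(H)q$. This mapping is unbounded,
and \eqref{eq module} gives
$$D\big((a+x)(b+y)\big)=\lambda(ay+xb)=\varphi(a)\lambda(y)+\lambda(x)\psi(b).$$
Thus $D$ is a derivation.
\end{proof}

\begin{thm}\label{t masa}
For a masa $\cC$ on a separable Hilbert space $H$, the following assertions are
equivalent.
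\begin{enumerate}[{\rm $a)$}]
\item $\cC$ is atomic.
\item Every derivation from a closed subalgebra of $B(H)$ containing $\cC$ into a
Banach bimodule is continuous.
\item Every derivation from a CSL algebra containing $\cC$ into a one-dimensional
Banach bimodule is continuous.
\end{enumerate}
\end{thm}

\begin{proof}
The implication $a)\Rightarrow b)$ is Corollary \ref{c atomic}, and
$b)\Rightarrow c)$ is clear.\smallskip

Suppose that $\cC$ is not atomic. Splitting its diffuse part in two, we find
orthogonal projections $p,q\in\cC$ such that both $\cC p$ on $pH$ and $\cC q$ on
$qH$ are unitarily equivalent to $L_\infty[0,1]$ on $L_2[0,1]$. We make these
identifications. Let $\varphi,\psi$ be any characters of $\cC$ with
$\varphi(p)=\psi(q)=1$. We shall verify \eqref{eq independent} with
$c=1$.\smallskip

Partition $\NN$ into infinite sets $\Lambda_1,\Lambda_2,\ldots$. Choose dyadic
intervals $I_n,J_n\subseteq[0,1]$ in such a way that, for each $k$, every pair of
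dyadic intervals occurs as $(I_n,J_n)$ for some $n\in\Lambda_k$. Let $r_m$ be the
$m$-th Rademacher function. It is constant on the dyadic intervals of length
$2^{-m}$, and has mean zero on every longer dyadic interval. Take
$m_1<m_2<\cdots$ such that $2^{-m_n}$ is smaller than the lengths of $I_n$ and
$J_n$, and set
$$\xi_n=|I_n|^{-1/2}\,1_{I_n}r_{m_n}\in pH,\qquad
\eta_n=|J_n|^{-1/2}\,1_{J_n}r_{m_n}\in qH.$$
For $j<n$, the function $\xi_j1_{I_n}$ is constant on the dyadic intervals of
length $2^{1-m_n}$, and so is orthogonal to $r_{m_n}$. Hence $(\xi_n)$ is
orthonormal, and likewise $(\eta_n)$.\smallskip

Let $x_k\in pB(H)q$ be the partial isometry which sends $\eta_n$ to $\xi_n$ for
$n\in\Lambda_k$ and vanishes on the orthogonal complement of these vectors. Let
$x=\sum_kc_kx_k$ be a finite linear combination, and let $e,f\in\cC$ be
projections with $\varphi(e)=\psi(f)=1$. Then $ep$ and $fq$ correspond to sets of
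positive measure. Fix $k$ and $\varepsilon>0$. By the Lebesgue density theorem,
there is $n\in\Lambda_k$ with $\|\xi_n-e\xi_n\|<\varepsilon$ and
$\|\eta_n-f\eta_n\|<\varepsilon$. Since $x\eta_n=c_k\xi_n$, we have
$$\|exf\|\geq|(xf\eta_n\,|\,e\xi_n)|\geq|c_k|-2\varepsilon\|x\|.$$
This proves \eqref{eq independent}. By Lemma \ref{l construction}, $c)$ fails.
\end{proof}

\begin{cor}\label{c width two}
There are two commuting continuous nests $\cN_1,\cN_2$ on a separable Hilbert
space such that $\Alg\cN_1\cap\Alg\cN_2$ admits a discontinuous derivation into a
one-dimensional Banach bimodule, and a discontinuous homomorphism into
$M_2(\CC)$.
\end{cor}

\begin{proof}
Let $L=L_2[0,1]$ and $H=L\oplus L$. Let $\cN_1$ consist of the subspaces
$L_2[0,t]\oplus0$ and $L\oplus L_2[0,t]$, for $0\leq t\leq1$. Define $\cN_2$ in
the same way with $[t,1]$ in place of $[0,t]$. Then
$$\Alg\cN_1\cap\Alg\cN_2=
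\begin{pmatrix}L_\infty[0,1]&B(L)\\0&L_\infty[0,1]\end{pmatrix}.$$
The preceding proof provides a discontinuous derivation $D$ from this algebra,
and
$$a\mapsto\begin{pmatrix}\varphi(a)&D(a)\\0&\psi(a)\end{pmatrix}$$
is a discontinuous homomorphism.
\end{proof}

\begin{rem}\label{r converse}
The appeal to \cite{MSS} is inherent in Corollary \ref{c atomic}, since that
corollary in turn implies the uniqueness of state extensions for $\ell_\infty$,
by the following elementary argument.

Suppose that the character given by an ultrafilter $\cU$ on $\NN$ had two state
extensions. Then $\cU$ is free, and one of the extensions takes the value $1$ at
some self-adjoint $x\in B(\ell_2)$ with zero diagonal. Hence every member of $\cU$
contains a finite set $G$ with $\|P_GxP_G\|\geq\frac12$. Let $\Gamma$ be the
disjoint union of the sets $\NN^m$, $m\geq1$. Let $x_k\in B(\ell_2(\Gamma))$ act
on $\ell_2(\NN^m)$ as $x$ in the $k$-th tensor factor if $m\geq k$, and as zero
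otherwise. Let $\mathcal{W}$ be the ultrafilter of those $A\subseteq\Gamma$ for
which $A\cap\NN^m$ lies in the $m$-th Fubini power of $\cU$ for $\cU$-almost all
$m$.

Given $A\in\mathcal{W}$ and $k$, we can choose such an $m\geq k$ and then,
coordinate by coordinate, a set
$$\{n_1\}\times\cdots\times\{n_{k-1}\}\times G\times\{n_{k+1}\}\times\cdots\times
\{n_m\}\subseteq A$$
with $G$ as above. Since $x$ has zero diagonal, the compression of $\sum_jc_jx_j$
to this set is $c_kP_GxP_G$. Thus \eqref{eq independent} would hold, with
$c=\frac12$, on $\ell_2(\Gamma)\oplus\ell_2(\Gamma)$ for the characters defined by
$\mathcal{W}$ on the two summands. Lemma \ref{l construction} would then
contradict Corollary \ref{c atomic}.
\end{rem}

\section{Derivations and homomorphisms from nest algebras}

A nest algebra need not contain an atomic masa, so Corollary \ref{c atomic} does
not apply directly. Unlike the algebra in Corollary \ref{c width two}, however,
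it is similar to an algebra whose continuous part has infinite multiplicity.

\begin{proposition}\label{p multiplicity}
Let $\cN$ be a nest on a Hilbert space $H$, and let $(E_i)$ be the family of its
finite dimensional atoms. There are a Hilbert space $\widetilde H$ and an
invertible operator $S:H\to\widetilde H$ such that $S(\Alg\cN)S^{-1}$ contains a
von Neumann algebra
\begin{equation}\label{eq diagonal}
\cD=\Big(\bigoplus\nolimits_i^{\ell_\infty}B(E_iH)\Big)\oplus\cD_\infty
\quad\hbox{on}\quad
\widetilde H=\Big(\bigoplus\nolimits_iE_iH\Big)\oplus H_\infty,
\end{equation}
where the unit $r$ of $\cD_\infty$ is zero or properly infinite.
\end{proposition}

\begin{proof}
Write $H=H_a\oplus H_c$, where $H_a$ is spanned by all the atoms. By Zorn's lemma,
$H_c$ is an orthogonal sum of non-zero cyclic subspaces
$H_\beta=\overline{\cN''\xi_\beta}$. For $N,N'\in\cN$ we have
$$\|N\xi_\beta-N'\xi_\beta\|^2=\big|\,\|N\xi_\beta\|^2-\|N'\xi_\beta\|^2\big|.$$
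Hence the set $\{N\xi_\beta:N\in\cN\}$ is separable. Its linear span is dense in
$H_\beta$, so $H_\beta$ is separable too.\smallskip

The restrictions of the members of $\cN$ to $H_\beta$ form a nest $\cN_\beta$. This
nest is continuous, since the restriction of $\cN''$ to $H_\beta$ is isomorphic to
a direct summand of $\cN''$ which is orthogonal to all the atoms. We apply Theorem
\ref{t similarity}, with $\varepsilon=\frac12$, to the order isomorphism
$N\mapsto N\otimes1$ from $\cN_\beta$ onto the corresponding nest on
$H_\beta\otimes\ell_2$. It gives invertible operators
$S_\beta:H_\beta\to H_\beta\otimes\ell_2$ with $\|S_\beta\|,\|S_\beta^{-1}\|\leq2$
and
$$S_\beta(NH_\beta)=NH_\beta\otimes\ell_2\qquad(N\in\cN).$$

The operator $S=1\oplus\bigoplus_\beta S_\beta$ from $H$ onto
$\widetilde H=H_a\oplus(H_c\otimes\ell_2)$ is invertible. It carries the range of
each $N\in\cN$ onto the range of
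$\widetilde N=N|_{H_a}\oplus(N|_{H_c}\otimes1)$. Therefore $S(\Alg\cN)S^{-1}$
contains every operator commuting with all the projections $\widetilde N$. We take
for $\cD_\infty$ the $\ell_\infty$-sum of $1\otimes B(\ell_2)$, acting on
$H_c\otimes\ell_2$, and the algebras $B(EH)$, where $E$ runs over the infinite
dimensional atoms.
\end{proof}

Choose an orthonormal basis in each space $E_iH$, and let $\Gamma$ index the union
of these bases. Then $\cD$ contains the commutative C$^*$-algebra
\begin{equation}\label{eq commutative}
\cC=\ell_\infty(\Gamma)\oplus\CC r .
\end{equation}

\begin{lem}\label{l nest intertwining}
Let $\cD$ and $\cC$ be as in \eqref{eq diagonal} and \eqref{eq commutative}, let
$Y$ be a closed $\cD$-subbimodule of $B(\widetilde H)$, and let $\theta:Y\to X$ be
an intertwining mapping. Then $\theta$ is continuous in each of the following
cases.
\begin{enumerate}[{\rm $a)$}]
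\item $\cC$ acts boundedly on $X$.
\item For every $n\in\NN$, only finitely many of the atoms $E_i$ have dimension
$n$.
\end{enumerate}
\end{lem}

\begin{proof}
By Corollary \ref{c properly infinite}, $r\in I(\theta)$.\smallskip

$a)$ Let $\omega$ be a character of $\cC$ vanishing on $I(\theta)\cap\cC$. Then
$\omega(r)=0$, so every state $\rho$ of $B(\widetilde H)$ extending $\omega$
satisfies $\rho(x)=\rho((1-r)x(1-r))$. Since $(1-r)\widetilde H=\ell_2(\Gamma)$,
Corollary \ref{c KS} shows that $\rho$ is unique. Theorem \ref{t criterion} now
applies.\smallskip

$b)$ Put $n_i=\dim E_iH$. We can choose mutually orthogonal projections
$p_1,p_2,\ldots$ in $\bigoplus_i^{\ell_\infty}B(E_iH)$ such that the $i$-th
component of $p_k$ has rank $\lfloor2^{-k}n_i\rfloor$. By Lemma \ref{l hump},
$p_k\in I(\theta)$ for some $k$. Let $z$ be the sum of the atoms $E_i$ with
$n_i\geq2^k$. For these atoms $\lfloor2^{-k}n_i\rfloor\geq2^{-k-1}n_i$, and hence
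$$z=\sum_{j=1}^{2^{k+1}}v_jp_kv_j^*$$
for suitable partial isometries $v_j\in\cD$. Thus $e=z+r$ belongs to $I(\theta)$.
By hypothesis, $1-e$ has finite rank. For $y\in Y$ we write
$$\theta(y)=\theta(ey)+\theta((1-e)ye)+\theta((1-e)y(1-e)).$$
The first two terms are continuous in $y$ by Lemma \ref{l annihilator}$a)$. The
third is continuous because $(1-e)Y(1-e)$ is finite dimensional.
\end{proof}

We can now prove the main result.

\begin{thm}\label{t nest}
Let $\cA$ be a nest algebra on an arbitrary Hilbert space $H$ or, more generally,
a closed subalgebra of $B(H)$ containing a nest algebra. Then every derivation
from $\cA$ into a Banach $\cA$-bimodule is continuous.
\end{thm}

\begin{proof}
Conjugation by the operator $S$ of Proposition \ref{p multiplicity} is a
bicontinuous isomorphism from $\cA$ onto a closed algebra containing $\cD$. We may
therefore assume that $\cD\subseteq\cA$. By Remark \ref{r examples}, a derivation
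from $\cA$ is intertwining and $\cC$ acts boundedly. The conclusion follows from
Lemma \ref{l nest intertwining}$a)$.
\end{proof}

For homomorphisms the answer depends on the atoms, and on the axioms of set
theory. H. G. Dales and J. Esterle proved that, under the continuum hypothesis,
there is a discontinuous homomorphism from $\ell_\infty$ into a Banach algebra
(see \cite[\S 5.7]{Dal}). On the other hand, R. M. Solovay and W. H. Woodin showed
that the following statement is consistent with ZFC (see \cite{DW}):
\begin{enumerate}
\item[$(*)$] every homomorphism from a unital commutative C$^*$-algebra into a
Banach algebra is continuous.
\end{enumerate}

\begin{thm}\label{t homs}
Let $\cN$ be a nest on an arbitrary Hilbert space.
\begin{enumerate}[{\rm $a)$}]
\item If $\cN$ has only finitely many atoms of each finite dimension, then every
homomorphism from $\Alg\cN$ into a Banach algebra is continuous.
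\item If $\cN$ has infinitely many atoms of some finite dimension $n$, and the
continuum hypothesis holds, then there is a discontinuous homomorphism from
$\Alg\cN$ into a Banach algebra.
\item If $(*)$ holds, then every homomorphism from $\Alg\cN$ into a Banach algebra
is continuous.
\end{enumerate}
\end{thm}

\begin{proof}
For $a)$ and $c)$ we replace $\Alg\cN$ by $S(\Alg\cN)S^{-1}$, as in the preceding
proof. A homomorphism from this algebra is intertwining, so $a)$ follows from
Lemma \ref{l nest intertwining}$b)$. Under $(*)$ its restriction to $\cC$ is
continuous, so $c)$ follows from Remark \ref{r examples} and Lemma
\ref{l nest intertwining}$a)$.\smallskip

To prove $b)$, let $E_1,E_2,\ldots$ be distinct atoms of dimension $n$. Each of
them is a difference of two nested invariant subspaces. Hence
$\Phi(x)=(E_jxE_j)_j$ defines a homomorphism from $\Alg\cN$ into
$\bigoplus_j^{\ell_\infty}B(E_jH)\cong M_n(\ell_\infty)$. The latter algebra is
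contained in $\Alg\cN$, and $\Phi$ is the identity on it. Let
$\mu:\ell_\infty\to X$ be a discontinuous homomorphism into a Banach algebra.
Applying $\mu$ entrywise after $\Phi$, we obtain a discontinuous homomorphism from
$\Alg\cN$ into $M_n(X)$.
\end{proof}

\begin{cor}
The assertion that every homomorphism from the algebra of upper triangular
operators on $\ell_2$ into a Banach algebra is continuous is independent of
{\rm ZFC}.$\hfill\Box$
\end{cor}

By Corollary \ref{c width two}, neither Theorem \ref{t nest} nor Theorem
\ref{t homs}$c)$ extends to CSL algebras. We have not obtained an intrinsic
description of the individual CSL algebras all of whose derivations are
continuous.

\end{document}
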